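\documentclass[11pt,letterpaper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Binary sequences with large merit factor]{Counting and finding binary sequences with large merit factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finding a binary sequence of length $n$ with the largest merit factor is a benchmark problem in combinatorial optimization, statistical physics, and quantum computing, for which the existing solvers take exponential time. We show that it can be solved exactly by a deterministic algorithm in time $2^{o(n)}$ and polynomial space. We also show that the number of binary sequences of length $n$ with merit factor at least $x$ is $\exp(nx^{-\Theta(1)})$, for large $x$ up to a constant fraction of the optimum. This replaces Golay's heuristic count by a power law. Our upper bounds are unconditional and uniform in $n$ and $x$; the running time $2^{o(n)}$ follows from them and the recent theorem that the optimal merit factor tends to infinity. The proofs use local estimates for entire functions, linear prediction, and a covering argument for Toeplitz matrices.
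\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{binary sequence of length $n$} is an element $A=(a_0,\dots,a_{n-1})$ of $\{-1,1\}^n$. For $n>1$, its \emph{aperiodic autocorrelations} and its \emph{merit factor} are
\[
c_u=\sum_{j=0}^{n-u-1}a_ja_{j+u}\qquad\text{and}\qquad F(A)=\frac{n^2}{2\sum_{u=1}^{n-1}c_u^2}.
\]
We identify $A$ with the polynomial $A(z)=\sum_ja_jz^j$ and write $\norm{\cdot}_p$ for the $L^p$ norm with respect to normalized measure on the unit circle. Parseval's identity gives
\begin{equation}
\frac{1}{F(A)}=\bigl\lVert\,\abs{A}^2/n-1\bigr\rVert_2^2,\label{eqn:F_int}
\end{equation}
so the merit factor is large precisely when $\abs{A}$ is nearly constant on the circle. Let $F_n$ be the largest merit factor at length $n$.

Three questions have driven the study of the merit factor: how large it can be, how many sequences reach a given value, and how the best sequences can be found. Golay~\cite{Golay1982} approached the first through the second. By treating the $c_u$ as independent, he arrived at a count that leaves no long sequences with merit factor above $12.32$. Jedwab, Katz, and Schmidt~\cite{JKSa},~\cite{JKSb} constructed families with asymptotic merit factor $6.342061\dots$, and this remained the record until OpenAI~\cite{OA1} recently proved that $F_n\to\infty$. Golay's count is therefore wrong, but the construction in~\cite{OA1} does not say what the correct count is.

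The third question is known as the low autocorrelation binary sequence (LABS) problem. It asks for the ground states of Bernasconi's spin model~\cite{Bernasconi}, and has been solved for $n\le66$ by a branch-and-bound method whose running time grows like $1.73^n$~\cite{PM}. The problem is widely regarded as exponentially hard, and for that reason has become a standard test case for quantum optimization~\cite{Shaydulin}.

In this paper we answer the second question up to the value of an exponent, and we show that the LABS problem can be solved in subexponential time. Both results come from one structural fact: in a binary sequence with large merit factor, almost every term can be predicted from the terms before it, with the help of very little additional information. Our results are asymptotic. They do not determine the growth rate of $F_n$, and they do not give a practical algorithm for short lengths.

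\section{Results}
\label{sec:results}

Throughout, $c=10^{-11}$, and $C$ denotes a sufficiently large absolute constant that may change from line to line. Let $N_n(x)$ be the number of binary sequences of length $n$ with merit factor at least $x$.

\begin{theorem}
\label{thm:count}
Let $n>1$ be an integer and let $x\ge1$ be real.
\begin{enumerate}[(i)]
\item We have $N_n(x)\le\exp(Cn/x^c)$.
\item If $x\le2^{-13}F_n$, then $N_n(x)\ge\exp\bigl(n\log(192x)/(768x)\bigr)$.
\end{enumerate}
\end{theorem}

Part (i) is the substantial one; part (ii) shows that a power of $x$ is the correct form for the bound. The upper bound can be made algorithmic.

\begin{theorem}
\label{thm:algorithm}
There are deterministic algorithms, using space $n^{O(1)}$, for the following tasks.
\begin{enumerate}[(i)]
\item Given $n>1$ and a positive integer $x\le 2n$, list the binary sequences of length $n$ with merit factor at least $x$, in time $n^{O(1)}\exp(Cn/x^c)$.
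\item Given $n>1$, compute $F_n$ and list the binary sequences attaining it, in time $n^{O(1)}\exp(Cn/F_n^c)$.
\end{enumerate}
\end{theorem}

These two theorems do not depend on any construction of good sequences. To draw consequences from them, we use the following results.

\begin{theorem}[OpenAI~\cite{OA1},~\cite{OA2}]
\label{thm:openai}
We have $F_n\to\infty$ as $n\to\infty$. Moreover, for every $\epsilon\in(0,1)$ and all sufficiently large $n$, some binary sequence $A$ of length $n$ satisfies $(1-\epsilon)\sqrt n\le\abs{A(z)}\le(1+\epsilon)\sqrt n$ for all $\abs z=1$.
\end{theorem}

The first assertion, which is proved in~\cite{OA1}, shows that Theorem~\ref{thm:count}~(ii) applies to each fixed $x$ once $n$ is large. Together with Theorem~\ref{thm:algorithm}~(ii), it also gives the following.

\begin{corollary}
\label{cor:labs}
The LABS problem can be solved exactly in deterministic time $2^{o(n)}$ and polynomial space.
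\end{corollary}

Our method needs only an $L^1$ version of flatness. For a binary sequence $A$ of length $n$, define
\[
\Delta(A)=\bigl\lVert\,\abs A^2/n-1\bigr\rVert_1.
\]
The coefficient of $z^{n-1}$ in $\abs{A}^2/n-1$ is $\pm1/n$, so from~\eqref{eqn:F_int} we have
\begin{equation}
1/n\le\Delta(A)\le F(A)^{-1/2}.\label{eqn:Delta}
\end{equation}
The upper bounds above are consequences of the next theorem.

\begin{theorem}
\label{thm:flat}
There is a deterministic algorithm that, given integers $n>1$ and $1\le m\le n$, outputs a list of at most $\exp(Cn/m^{2c})$ sequences that includes every binary sequence $A$ of length $n$ with $\Delta(A)\le1/m$. It uses time $n^{O(1)}\exp(Cn/m^{2c})$ and space $n^{O(1)}$.
\end{theorem}

This covers the other classical measures of flatness as well. For $0\le p\le\infty$, where $\norm{\cdot}_0$ is the Mahler measure, call $A$ \emph{$p$-extremal} if it maximizes $\norm A_p$ (for $p<2$) or minimizes $\norm A_p$ (for $p>2$) among binary sequences of its length.

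\begin{corollary}
\label{cor:other}
The following hold for binary sequences of length $n$.
\begin{enumerate}[(i)]
\item For $K\ge1$, at most $\exp(CK^{2c}n^{1-c})$ sequences satisfy $\abs{c_u}\le K$ for all $u\ge1$.
\item For $\epsilon>0$, at most $\exp(C\epsilon^cn)$ sequences satisfy $\norm A_\infty^2\le(1+\epsilon)n$.
\item For fixed $p\ne2$ and $\eta>0$, and all sufficiently large $n$, a list containing every $p$-extremal sequence can be computed in time $2^{\eta n}$.
\end{enumerate}
\end{corollary}

Part (ii) says that a binary code whose peak-to-mean envelope power ratio is at most $1+\epsilon$ has rate $O(\epsilon^c)$.

Finally, the Bernasconi model assigns to $A$ the energy $H(A)=n/(2F(A))$. Let $S_n(\beta)$ be the entropy of the probability distribution on $\{-1,1\}^n$ proportional to $e^{-\beta H(A)}$. The entropy per spin is positive at every low temperature, and vanishes in the limit of zero temperature.

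\begin{corollary}
\label{cor:gibbs}
For each fixed $\beta\ge4$ and all sufficiently large $n$, we have $e^{-768\beta}\le S_n(\beta)/n\le C\beta^{-c}$.
\end{corollary}

Section~\ref{sec:previous} compares these results and their proofs with earlier work. Section~\ref{sec:predictable} defines a class of predictable sequences, bounds its size, and shows how to search it. Section~\ref{sec:flat} shows that flat sequences belong to this class. Section~\ref{sec:proofs} completes the proofs of the results stated above, and Section~\ref{sec:comments} discusses extensions and limitations.

\section{Relationship to Previous Results}
\label{sec:previous}

Golay's heuristic~\cite{Golay1982} predicts that $n^{-1}\log N_n(x)$ falls to zero at $x=12.32\dots$. Theorem~\ref{thm:count} shows that it stays positive for every $x$ and tends to zero like a power of $1/x$. We know of no earlier proof that it tends to zero at all. The results of~\cite{OA1} and~\cite{OA2} concern existence; they give no upper bound on the number of flat sequences, and no way to recognize an optimal one.

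The exact solver of Packebusch and Mertens~\cite{PM} improved on earlier branch-and-bound methods with bases between $1.79$ and $1.85$. Reported running times for heuristics, which do not certify optimality, include $1.34^n$~\cite{BBB} and $1.33^n$~\cite{LG} for classical methods, and $1.21^n$~\cite{Shaydulin} for a quantum method. All of these are fits to data at small lengths. Corollary~\ref{cor:labs} shows that no bound of the form $b^n$ with $b>1$ describes the asymptotic complexity of the problem. Our algorithm is also a pruned tree search, but it tests whether a prefix is linearly predictable rather than bounding its energy.

Our proofs draw on two earlier ideas. The first is that a finitely valued sequence with a gap in its spectrum is determined by its past through linear prediction. This goes back to Szeg\H{o} and Helson, and was developed for stationary processes by Borichev, Sodin, and Weiss~\cite{BSW}. In those results the spectrum is fixed, so that one filter serves all sequences. Here the spectrum depends on the sequence and may be as complicated as the sequence itself. Theorem~\ref{thm:entropy} overcomes this by comparing two sequences that agree on an initial segment, loosely in the spirit of the counting of polynomials of small Mahler measure by Dubickas and Konyagin~\cite{DK}.

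The second is Saffari's conjecture, proved by Erd\'elyi~\cite{Erdelyi}, that the derivative of the phase of an ultraflat polynomial is uniformly distributed. Lemma~\ref{lem:spread} is a crude form of this under a weaker hypothesis. What we need beyond it is the power saving in Lemma~\ref{lem:window}. The lower bound in Theorem~\ref{thm:count} is a standard random perturbation argument.

\section{Predictable Sequences}
\label{sec:predictable}

In this section and the next, $n$ and $T$ are integers satisfying
\[
T\ge T_0\qquad\text{and}\qquad n\ge e^{5T},
\]
where $T_0$ is an absolute constant, large enough for the estimates that follow. Put
\[
d=\tfrac1{5000},\qquad\rho=\exp(-d^2T/1000),\qquad G=\{k/30000:k=0,1,\dots,30000\}.
\]
Then $\rho$ is as small as we please, and $\rho^{9}n\ge1$. For $u\in G$, define the weights
\[
w_u(j)=\exp\Bigl(-\frac{T}{32}\Bigl(\frac jn-u\Bigr)^2\Bigr),
\]
and for a vector $b=(b_0,\dots,b_{t-1})$ write $w_ub$ for the vector with entries $w_u(j)b_j$. If $I$ is a set of at most $n/60000$ consecutive integers in $[0,n)$, then some $u\in G$ satisfies $\abs{j/n-u}\le d/6$ for all $j\in I$. For this $u$,
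\begin{equation}
\rho\le w_u(j)\le1\quad\text{for all $j\in I$}.\label{eqn:weights}
\end{equation}

A \emph{filter of order $t$} is a real $t\times t$ lower triangular Toeplitz matrix with ones on the diagonal. It represents multiplication, modulo $z^t$, by a power series with constant term $1$. Filters of the same order therefore commute, and their product is a filter. We use the Euclidean norm for vectors and the operator norm for matrices.

For $1\le t\le n$, we call $b\in\{-1,1\}^t$ \emph{$\lambda$-predictable} if, for each $u\in G$, there is a filter $U$ of order $t$ such that
\begin{equation}
\norm U\le\lambda\rho^{-1}\qquad\text{and}\qquad\norm{U(w_ub)}\le\lambda\rho^9\sqrt n.\label{eqn:predictable}
\end{equation}
The filter may depend on $b$, so recording it would cost more than recording $b$. The point of the following proof is that only a small corner of it has to be recorded.

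\begin{theorem}
\label{thm:entropy}
For each $t\le n$, at most $\exp(\rho^6n)$ binary sequences of length $t$ are $4$-predictable.
\end{theorem}

\begin{proof}
Put $\delta=\lceil\rho^7n\rceil$, so that $\delta\le2\rho^7n\le n/60000$. We may assume that $t>\delta$, since $2^\delta\le\exp(\rho^6n)$.

The filters of order $\delta$ and norm at most $4/\rho$ lie in a ball of radius $4/\rho$ in a normed space of dimension $\delta$. Let $\mathcal V$ be a maximal $\rho^9$-separated set of such filters. Comparing volumes gives $\abs{\mathcal V}\le(9\rho^{-10})^\delta$. For each $4$-predictable $b$ and each $u\in G$, fix a filter $U_u(b)$ satisfying~\eqref{eqn:predictable} with $\lambda=4$, and fix $V_u(b)\in\mathcal V$ within distance $\rho^9$ of its leading $\delta\times\delta$ submatrix. Call $(V_u(b))_{u\in G}$ the \emph{type} of $b$. The number of types is at most
\begin{equation}
(9\rho^{-10})^{\abs G\delta}.\label{eqn:types}
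\end{equation}

Divide $\{0,\dots,t-1\}$ into at most $2n/\delta$ intervals of length at most $\delta$. Fix a type, one of these intervals $I$, and values for all entries preceding $I$. We bound the number of restrictions to $I$ of the $4$-predictable sequences $b$ with these data. We may assume there is such a sequence; fix one and call it $b'$.

Choose $u$ satisfying~\eqref{eqn:weights}, and write $w=w_u$, $U=U_u(b)$, $U'=U_u(b')$, and $V=V_u(b)=V_u(b')$. Since $U$ and $U'$ commute,
\[
UU'\bigl(w(b-b')\bigr)=U'\bigl(U(wb)\bigr)-U\bigl(U'(wb')\bigr),
\]
and by~\eqref{eqn:predictable} this vector has norm at most $32\rho^8\sqrt n$. Let $y$ be the restriction of $w(b-b')$ to $I$, and use a tilde for leading $\abs I\times\abs I$ submatrices. The matrices are lower triangular and Toeplitz, and $b-b'$ vanishes before $I$. Hence the restriction to $I$ of the displayed vector is $\tilde U\tilde U'y$. Now $\norm y\le2\sqrt n$ and
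\[
\norm{\tilde U\tilde U'-\tilde V^2}\le\norm{\tilde U-\tilde V}\,\norm{\tilde U'}+\norm{\tilde V}\,\norm{\tilde U'-\tilde V}\le8\rho^8.
\]
It follows that $v=\tilde V^2y$ satisfies $\norm v\le48\rho^8\sqrt n$. Therefore the set
\[
S=\{j\in I:\abs{v_j}\ge\rho\}
\]
has size at most $2304\rho^{14}n\le\theta\delta$, where $\theta=2304\rho^7<1$.

The matrix $\tilde V^2$ is a filter that depends only on the type and on $I$. Thus, for $j\in I$, the entry $v_j$ equals $w(j)(b_j-b'_j)$ plus a quantity determined by the entries of $b$ before position $j$. The two choices for $b_j$ give values of $v_j$ that differ by $2w(j)\ge2\rho$, so at most one of them gives $\abs{v_j}<\rho$. By induction on $j$, the restriction of $b$ to $I$ is determined by $S$ and the entries of $b$ on $S$. The number of restrictions is therefore at most
\[
\sum_{i\le\theta\delta}\binom\delta i2^i\le(2e/\theta)^{\theta\delta}.
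\]

Applying this to the intervals in order, we find that each type contains at most $(2e/\theta)^{2\theta n}$ sequences. By~\eqref{eqn:types}, the logarithm of the total number of $4$-predictable sequences is $O(\rho^7n\log(1/\rho))$, which is at most $\rho^6n$.
\end{proof}

Predictability can be tested efficiently, because the conditions~\eqref{eqn:predictable} are convex in $U$.

\begin{theorem}
\label{thm:search}
Given $n$ and $T$, one can compute a list of at most $\exp(\rho^6n)$ sequences that includes every binary sequence of length $n$ all of whose prefixes are $2$-predictable. This takes deterministic time $n^{O(1)}\exp(\rho^6n)$ and space $n^{O(1)}$.
\end{theorem}

\begin{proof}
For $b\in\{-1,1\}^t$ and $u\in G$, consider
\[
\max\bigl(\rho\norm U,\ \rho^{-9}n^{-1/2}\norm{U(w_ub)}\bigr)
\]
as a function of the $t-1$ free entries of a filter $U$, restricted to the cube $[-n,n]^{t-1}$. The function is convex, its Lipschitz constant is $n^{O(1)}$, and it can be evaluated to $k$ binary places in time polynomial in $n$ and $k$. Its minimum can therefore be computed with error at most $1/2$ in polynomial time, by the ellipsoid method~\cite[Section~4.3]{GLS}. \emph{Accept} $b$ if the computed minimum is at most $3$ for every $u\in G$.

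Every accepted sequence is $4$-predictable. Every $2$-predictable sequence is accepted, since a filter of norm at most $2/\rho\le n$ has its entries in $[-n,n]$. Now search the binary tree of prefixes depth first, extend only accepted prefixes, and output the accepted sequences of length $n$ that are reached. By Theorem~\ref{thm:entropy}, at most $2n\exp(\rho^6n)$ prefixes are tested.
\end{proof}

\section{Flat Sequences}
\label{sec:flat}

We now show that flatness implies predictability. The reason is that a flat sequence uses each frequency at essentially only one time, so that a short stretch of the sequence omits most frequencies.

\begin{theorem}
\label{thm:predict}
If $A$ is a binary sequence of length $n$ with $\Delta(A)\le e^{-5T}$, then every prefix of $A$ is $2$-predictable.
\end{theorem}

\begin{proof}
Fix $u\in G$ and put $W(z)=\sum_jw_u(j)a_jz^j$. On the unit circle, define
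\[
\varphi=\max\bigl(\abs W/\sqrt n,\ \rho^{10}\bigr),
\]
and let $\mu$ be the geometric mean of $\varphi$. By Lemma~\ref{lem:window} below, $\varphi=\rho^{10}$ on a set of normalized measure $9/10$. Since $\norm\varphi_2^2\le2$, the average of $\varphi^2$ over the complement of this set is at most $20$. Jensen's inequality then gives
\[
\mu\le\rho^9\cdot20^{1/20}\le2\rho^9.
\]
Let $g$ be the outer function in the unit disc with boundary modulus $\mu/\varphi$ and $g(0)>0$; see~\cite[Chapter~2]{Duren}. Then $g(0)=1$, and $g$ has real Taylor coefficients because $\varphi(\bar z)=\varphi(z)$. Moreover,
\[
\norm g_\infty\le\mu\rho^{-10}\le2\rho^{-1}\qquad\text{and}\qquad\norm{gW}_2\le\mu\sqrt n\le2\rho^9\sqrt n.
\]
Let $b$ be the prefix of $A$ of length $t$, and let $U$ be the filter representing multiplication by $g$ modulo $z^t$. Then $\norm U\le\norm g_\infty$, and $U(w_ub)$ consists of the first $t$ Taylor coefficients of $gW$. So~\eqref{eqn:predictable} holds with $\lambda=2$.
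\end{proof}

It remains to prove Lemma~\ref{lem:window}, for which we need two preliminary lemmas. For the rest of the section, fix $A$ with $\Delta(A)\le e^{-5T}$, and define the entire functions
\[
f(z)=\frac1{\sqrt n}\sum_{j=0}^{n-1}a_je^{ijz/n}\qquad\text{and}\qquad R(z)=f(z)\overline{f(\bar z)}-1.
\]
Both have period $2\pi n$. We write $\M$ for the mean over a real period, and the \emph{density} of a periodic set is the mean of its indicator function. Thus $\M\abs f\le1$ and $\M\abs R=\Delta(A)$. Call a real number $x$ \emph{good} if
\[
\abs{R(z)}\le\tfrac12\quad\text{and}\quad\abs{f(z)}\le e^{5T}\qquad\text{whenever $\abs{z-x}\le4T$}.
\]

\begin{lemma}
\label{lem:local}
The good points have density at least $49/50$. If $x$ is good, then $1/2\le\abs{f(x)}^2\le3/2$. Moreover, with $\tau(x)=\im(f'(x)/f(x))$, for all $\zeta\in\C$ with $\abs\zeta\le2T$ we have
\begin{equation}
f(x+\zeta)=f(x)\exp\bigl(i\tau(x)\zeta+E(\zeta)\bigr),\quad\text{where}\quad\abs{E(\zeta)}\le\frac{4\abs\zeta}{\sqrt T}+\frac{3\abs\zeta^2}T.\label{eqn:local}
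\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be either $f$ or $R$. For each choice of sign, $e^{\pm iz}h(z)$ is a polynomial in $e^{\pm iz/n}$. The mean modulus of a polynomial on a circle about the origin increases with the radius, so $\M\abs{h(\cdot+iy)}\le e^{\abs y}\M\abs h$ for real $y$. Put $h^\sharp(x)=\max_{\abs\zeta\le4T}\abs{h(x+\zeta)}$. The mean value inequality on discs of radius $1$ bounds $h^\sharp(x)$ by $1/\pi$ times the area integral of $\abs{h(x+\zeta)}$ over $\abs\zeta\le4T+1$. Therefore
\[
\M h^\sharp\le(4T+1)^2e^{4T+1}\,\M\abs h.
\]
By Markov's inequality, the points that are not good have density at most $3(4T+1)^2e^{1-T}\le1/50$.

Now let $x$ be good. On the disc $\abs{z-x}\le4T$ we have $\frac12\le\abs{f(z)f(\bar z)}\le\frac32$, which gives the bounds on $\abs{f(x)}^2$. The disc is symmetric under conjugation, so $e^{-6T}\le\abs{f(z)}\le e^{5T}$ throughout it. Hence $f=e^\ell$ there, with $\ell$ analytic and $\abs{\re\ell}\le6T$. For $\abs{z-x}\le2T$ and $r=2T$,
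\[
\abs{\ell''(z)}=\biggl\lvert\frac2{\pi r^2}\int_0^{2\pi}\re\ell(z+re^{i\phi})\,e^{-2i\phi}\,d\phi\biggr\rvert\le\frac6T.
\]
Consequently,
\[
\abs{\ell(x+\zeta)-\ell(x)-\ell'(x)\zeta}\le3\abs\zeta^2/T\quad\text{for $\abs\zeta\le2T$}.
\]
On the real diameter of the disc, $\abs{\re\ell}\le1/2$. Taking $\zeta=\sqrt T$ and passing to real parts, we obtain $\abs{\re\ell'(x)}\le4/\sqrt T$. This proves~\eqref{eqn:local}.
\end{proof}

We may think of $\tau(x)n$ as the time at which the sequence uses the frequency $x/n$. The next lemma shows that these times cannot cluster.

\begin{lemma}
\label{lem:spread}
For each real $u$, the good points $x$ with $\abs{\tau(x)-u}\le d$ have density at most $1/20$.
\end{lemma}

\begin{proof}
Put $h(x)=\sum_{k=0}^{49}e^{-2\pi iuk}f(x+2\pi k)$. Since $a_j^2=1$ and $n\ge50$,
\[
\M\abs h^2=\sum_{k,k'=0}^{49}e^{-2\pi iu(k-k')}\cdot\frac1n\sum_{j=0}^{n-1}e^{2\pi ij(k-k')/n}=50.
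\]
Let $x$ be good with $\abs{\tau(x)-u}\le d$. By~\eqref{eqn:local}, the $k$th term of $h(x)$ is $f(x)$ times $\exp(2\pi ik(\tau(x)-u)+E(2\pi k))$. This factor is within $1/10$ of $1$, because $98\pi d<0.062$ and $T$ is large. Hence $\abs{h(x)}^2\ge45^2/2>1000$, and Markov's inequality completes the proof.
\end{proof}

We can now establish the estimate used in the proof of Theorem~\ref{thm:predict}.

\begin{lemma}
\label{lem:window}
For each $u\in G$, the polynomial $W(z)=\sum_jw_u(j)a_jz^j$ satisfies $\abs{W(z)}\le\rho^{10}\sqrt n$ on a subset of the unit circle of normalized measure at least $9/10$.
\end{lemma}

\begin{proof}
Put $K(\zeta)=(8/(\pi T))^{1/2}\exp(-8\zeta^2/T-iu\zeta)$. For real $s$, the integral of $e^{is\xi}K(\xi)$ over the real line is $\exp(-T(s-u)^2/32)$, and so
\begin{equation}
\frac{W(e^{ix/n})}{\sqrt n}=\int_{-\infty}^\infty f(x+\xi)K(\xi)\,d\xi.\label{eqn:conv}
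\end{equation}
Let $J(x)$ be the part of this integral with $\abs\xi>T$. The Gaussian tail bound gives $\M\abs J\le2e^{-8T}$, so $\abs{J(x)}\le e^{-T}$ outside a set of density at most $1/50$. By Lemmas~\ref{lem:local} and~\ref{lem:spread}, the good points $x$ satisfying $\abs{J(x)}\le e^{-T}$ and $\abs{\tau(x)-u}>d$ have density at least $9/10$. Fix such a point and write $\tau=\tau(x)$.

For $\zeta=\xi+iy$ with $\abs\zeta\le2T$, the error in~\eqref{eqn:local} is at most $1+7\abs\zeta^2/T$. Therefore
\[
\abs{f(x+\zeta)K(\zeta)}\le\frac6{\sqrt T}\exp\Bigl(-(\tau-u)y+\frac{15y^2}T-\frac{\xi^2}T\Bigr).
\]
Let $y_0=\pm dT/30$ have the same sign as $\tau-u$. For $y$ between $0$ and $y_0$, the exponent is at most $-d\abs y/2-\xi^2/T$. By Cauchy's theorem, we may replace the segment $[-T,T]$ in~\eqref{eqn:conv} by the other three sides of the rectangle with vertices $\pm T$ and $\pm T+iy_0$. The vertical sides contribute at most $12\sqrt Te^{-T}$ in absolute value, and the horizontal side at most $6\sqrt\pi\,e^{-d^2T/60}$. Hence
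\[
\frac{\abs{W(e^{ix/n})}}{\sqrt n}\le e^{-T}+12\sqrt Te^{-T}+6\sqrt\pi\,e^{-d^2T/60}\le e^{-d^2T/100}=\rho^{10}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}

We shall use the elementary bounds
\begin{equation}
1<F_n\le2n.\label{eqn:trivial}
\end{equation}
The first holds because $1/F(A)$ has mean $(n-1)/n$ over all binary sequences of length $n$. The second holds because $c_u$ is odd for $\lfloor n/2\rfloor$ values of $u\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Put $T=\lfloor(\log_2m)/8\rfloor$, so that $e^{5T}\le m\le n$. If $T<T_0$, then $m$ is bounded and we list all $2^n$ sequences. Otherwise we use the algorithm of Theorem~\ref{thm:search}. By Theorem~\ref{thm:predict}, its list includes every $A$ with $\Delta(A)\le1/m$. Finally, $\rho^6=\exp(-6d^2T/1000)\le Cm^{-2c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For part (i), we may assume by~\eqref{eqn:trivial} that $x\le2n$. Put $m=\lfloor\sqrt x\rfloor$, so that $\sqrt x/2\le m\le n$. By~\eqref{eqn:Delta}, every sequence with merit factor at least $x$ appears in the list of Theorem~\ref{thm:flat}, and the bound follows.

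For part (ii), take $A$ with $F(A)=F_n$, and form $B$ by negating each entry of $A$ independently with probability $p=1/(192x)$. For $u\ge1$, the autocorrelation of $B$ at shift $u$ has mean $(1-2p)^2c_u$. It is a sum of fewer than $n$ terms, each of which has variance at most $8p$ and is independent of all but at most two of the others. Its variance is therefore at most $24pn$. Hence the expected value of $1/F(B)$ is at most
\[
\frac1{F_n}+48p\le\frac1{2x},
\]
so that $F(B)\ge x$ with probability at least $1/2$.

By~\eqref{eqn:trivial} we have $n\ge2^{12}x$, and so $pn\ge16$. Chebyshev's inequality shows that at least $pn/2$ entries are negated with probability at least $3/4$. Both events therefore occur with probability at least $1/4$, and each outcome in which they do has probability at most $p^{pn/2}$. Thus $N_n(x)\ge p^{-pn/2}/4\ge p^{-pn/4}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
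For part (i), run the algorithm of Theorem~\ref{thm:flat} with $m=\lfloor\sqrt x\rfloor$, and compute the merit factor of each listed sequence exactly, keeping those for which it is at least $x$.

For part (ii), run part (i) with $x=2n,2n-1,\dots$ until some sequence is found. By~\eqref{eqn:trivial}, this happens at $x=\lfloor F_n\rfloor\ge F_n/2$. The largest merit factor seen in that run is $F_n$, and a second run with the same $x$ lists the sequences attaining it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
In part (i), the hypothesis gives $F(A)\ge n/(2K^2)$. Apply Theorem~\ref{thm:count}~(i) if this is at least $1$; otherwise the bound is trivial.

In part (ii), the function $\abs A^2/n-1$ has mean zero and is at most $\epsilon$, so $\Delta(A)\le2\epsilon$. The bound is trivial if $\epsilon>1/2$. Otherwise apply Theorem~\ref{thm:flat} with $m=\lfloor1/(2\epsilon)\rfloor$, noting that by~\eqref{eqn:Delta} there are no such sequences if $m>n$.

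In part (iii), Theorem~\ref{thm:openai} shows that $p$-extremal sequences satisfy $\norm A_p/\sqrt n\to1$. Since $\norm A_2=\sqrt n$, it follows that $\norm A_1/\sqrt n\to1$, by monotonicity of norms when $p\le1$ and by H\"older's inequality when $p>1$. The Cauchy--Schwarz inequality then gives
\[
\Delta(A)\le2\bigl\lVert\,\abs A/\sqrt n-1\bigr\rVert_2=2\bigl(2-2\norm A_1/\sqrt n\bigr)^{1/2}\to0.
\]
Now apply Theorem~\ref{thm:flat} with $m$ fixed and large in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gibbs}]
Write $Z(\beta)=\sum_Ae^{-\beta H(A)}$, and let $\bar H\ge0$ be the mean energy at $\beta$, so that $S_n(\beta)=\log Z(\beta)+\beta\bar H$. Take $x=e^{768\beta}$. For large $n$, Theorems~\ref{thm:count}~(ii) and~\ref{thm:openai} give
\[
\log Z(\beta)\ge\log N_n(x)-\frac{\beta n}{2x}\ge\frac{\beta n}{2x}\ge\frac nx,
\]
which proves the lower bound. Jensen's inequality gives $Z(\beta/2)\ge Z(\beta)e^{\beta\bar H/2}$, and since $\log Z(\beta)\ge0$ we obtain $S_n(\beta)\le2\log Z(\beta/2)$. Separating the sequences with merit factor below $\beta/4$, we have
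\[
Z(\beta/2)\le N_n(\beta/4)+2^ne^{-n},
\]
and the upper bound follows from Theorem~\ref{thm:count}~(i).
\end{proof}

\section{Closing Comments}
\label{sec:comments}

We end with three remarks on the scope of the results.

\subsection{Other alphabets}
The proof of Theorem~\ref{thm:flat} applies to sequences of $q$th roots of unity, with $C$ depending on $q$. Section~\ref{sec:flat} needs only $\abs{a_j}=1$, once complex filters are allowed. In Theorem~\ref{thm:entropy}, the dimension of the space of filters doubles, the threshold defining $S$ becomes $\rho\sin(\pi/q)$, and there are $q$ choices at each position in $S$.

\subsection{What is the true exponent?}
We have not tried to optimize $c$ or $C$, and their present values make the bounds vacuous at any length within reach of computation. In particular, our results are consistent with the exponential scaling observed at such lengths. Theorem~\ref{thm:count}~(ii) shows that $c$ cannot be replaced by $1$. It would be interesting to know whether every exponent less than $1$ is admissible. That would mean that small perturbations of the best sequences account for the correct power of $x$ in $n^{-1}\log N_n(x)$.

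\subsection{The growth of the optimal merit factor}
Theorem~\ref{thm:openai} gives no rate, so Corollary~\ref{cor:labs} gives none either. However, the algorithm of Theorem~\ref{thm:algorithm}~(ii) needs no advance knowledge of $F_n$, and any quantitative lower bound on $F_n$ improves its guaranteed running time. For example, if $F_n\ge n^\alpha$ for some $\alpha>0$ and all large $n$, then the LABS problem can be solved in time $\exp(O(n^{1-c\alpha}))$. Whether $F_n$ grows like a power of $n$, and even whether $F_n=o(n)$, remain open.

\end{document}
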